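# A short proof of Huebschmann's theorem on the variation of Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Lie group with a nondegenerate invariant symmetric bilinear form on its Lie algebra, and let $\pi$ be the fundamental group of a compact orientable surface with boundary. Huebschmann proved that the Poisson algebras of the spaces of representations of $\pi$ in $G$ with prescribed boundary conjugacy classes come from a single Poisson algebra on an ambient space, which can be chosen dense in the space of all representations when $G$ is compact and connected. We give an elementary proof. Partial sums of the derivatives of an invariant function define a vector field, and one telescoping sum shows that this field is the Hamiltonian vector field of the function for every choice of conjugacy classes. The argument covers all representations, the singular ones included.

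## 1. Introduction

Fix a Lie group $G$ and a nondegenerate invariant symmetric bilinear form $\cdot$ on its Lie algebra $\mathfrak g$, and consider the representations in $G$ of the fundamental group of a surface with boundary. Prescribing a conjugacy class for each boundary circle singles out a smaller space of representations. Guruprasad, Huebschmann, Jeffrey and Weinstein [10] endowed each such space with a Poisson algebra. How do these algebras fit together as the classes vary? Huebschmann [12] showed that they are restrictions of one Poisson algebra on an ambient space. Our purpose is to derive this from a single short calculation.

Let $\Sigma$ be a compact connected orientable surface of genus $\ell$ with $n$ boundary circles, where $n\ge3$ if $\ell=0$. For $n=0$ nothing varies, so we assume $n\ge1$. The group $\pi=\pi_1(\Sigma)$ has the presentation

$$
\langle x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_n;\ r\rangle,\qquad
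r=\prod_{j=1}^{\ell}x_jy_jx_j^{-1}y_j^{-1}\ z_1\cdots z_n. \tag{1.1}
$$

Eliminating $z_n$ identifies $\operatorname{Hom}(\pi,G)$ with the manifold $G^{2\ell+n-1}$. Write $\operatorname{Rep}(\pi,G)$ for its orbit space under conjugation. For conjugacy classes $\mathbf C=(C_1,\dots,C_n)$, the conditions $\phi(z_k)\in C_k$ define subspaces $\operatorname{Hom}(\pi,G)_{\mathbf C}$ and $\operatorname{Rep}(\pi,G)_{\mathbf C}$. The Poisson algebra $C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C})$ of [10] is recalled in (2.1).

For an open conjugation invariant subset $B$ of $G$, put

$$
\mathcal H=\{\phi\in\operatorname{Hom}(\pi,G):\ \phi(z_1),\dots,\phi(z_n)\in B\},\qquad \mathcal R(\pi,G)=\mathcal H/G .
$$

Let $C^\infty(\mathcal R(\pi,G))$ be the algebra of invariant smooth functions on $\mathcal H$, viewed as continuous functions on $\mathcal R(\pi,G)$. Call $B$ *exponential* if it is the diffeomorphic image under $\exp$ of an open connected invariant neighborhood $O$ of $0$ in $\mathfrak g$. These are the sets considered in [12].

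**Theorem.** (i) *For every $B$, the algebra $C^\infty(\mathcal R(\pi,G))$ has a unique Poisson bracket such that, whenever $C_1,\dots,C_n\subseteq B$, restriction is a morphism of Poisson algebras*

$$
C^\infty(\mathcal R(\pi,G))\longrightarrow C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C}).
$$

*If $G$ is compact, these morphisms are surjective.*

(ii) *If $G$ is compact and connected, there is an exponential $B$ for which $\mathcal R(\pi,G)$ is dense in $\operatorname{Rep}(\pi,G)$.*

For exponential $B$ this is the main theorem of [12]. Part (i) also allows $B=G$, in which case $\mathcal R(\pi,G)$ is all of $\operatorname{Rep}(\pi,G)$. For noncompact $G$ the restriction maps cannot in general be made surjective; see Remark 2.7. Part (i) is proved in (2.5), and part (ii) in Section 3.

Here is the idea of the proof. Every point of $\mathcal R(\pi,G)$ lies in one space $\operatorname{Rep}(\pi,G)_{\mathbf C}$, so the value of the bracket at that point is prescribed. The only issue is whether these values form a smooth function. It therefore suffices to find, for each invariant function $f$, one smooth vector field that is Hamiltonian for $f$ for every $\mathbf C$. We label the corners of the polygon of $r$ by partial sums of the derivatives of $f$, and move each generator by the labels at its two ends. The invariance of $f$ says that the partial sums return to zero. Hamilton's equation then follows by summation by parts.

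Several proofs are known. The original one [12] builds a larger extended moduli space from a fundamental groupoid, proves it symplectic by parabolic cohomology and presymplectic reduction, and then reduces in stages.

Fock and Rosly [7], and Alekseev, Kosmann-Schwarzbach and Meinrenken [2], define a bracket on the whole representation space by an explicit bivector, so the possibility of taking $B=G$ is not new. On that route the work lies in the comparison with the 2-forms of [10] and [3]. For compact $G$, the passage between bivectors and 2-forms is made in [2] with a cross-section theorem. For general $G$ it is made with Dirac geometry [1], [5], [15], and [13] adds the comparison with extended moduli spaces. Meinrenken [16] constructs the 2-form from a polygon and studies the Hamiltonian vector fields of invariant functions. The minimal degeneracy of the form, which accounts for their existence, is again treated by Dirac geometry.

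Biswas and Jeffrey [4] give a short argument by Poincaré duality for connected reductive groups. It treats the character variety as a manifold with tangent spaces $H^1$, and does not deal with brackets of functions at singular points.

The proof below needs no bivector calculus, Dirac structure or duality theorem, and proves no nondegeneracy statement. It borrows several ideas. Partial sums around a vertex are the basic ingredient of the formula of [7]; see also [17]. The labels are a cochain version of Goldman's description of Hamiltonian vector fields by Poincaré duality [8], extended in [6]. Reading off the Jacobi identity from the leaves is the device of [4]. What we add is the direct verification (2.4), which replaces the comparison theorems. No result of [12] is used. From [10] we take only the Poisson algebras to which the statement of the theorem refers, and Remark 2.6 checks the Jacobi identity independently of them.

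## 2. Details and proofs

Let $S$ be the set of generators in (1.1) and $F$ the free group on $S$. Put

$$
M=\operatorname{Hom}(F,G)=G^{2\ell+n},\qquad M_{\mathbf C}=G^{2\ell}\times C_1\times\dots\times C_n,
$$

where each $C_k$ carries its manifold structure as a homogeneous space. We regard a word $w\in F$ as a map $M\to G$, and write $v(w)=dw(v)$ for a tangent vector $v$. Translations of tangent vectors of $G$ are written as products, so that

$$
v(ww')=v(w)\,w'+w\,v(w'),\qquad v(w^{-1})=-w^{-1}v(w)\,w^{-1}.
$$

The dot also denotes the biinvariant, possibly indefinite, metric on $G$ defined by the given form. Spell the relator letter by letter as $r=s_1\cdots s_m$, with $m=4\ell+n$, and put $r_0=e$ and $r_i=s_1\cdots s_i$.

**(2.1) The Poisson algebras for fixed conjugacy classes.** We recall the construction of [10], with the normalization of [11, §1]. For smooth maps $a,b$ into $G$, define a 2-form by

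$$
\Omega_{a,b}(u,v)=\tfrac12\big(a^{-1}u(a)\cdot v(b)b^{-1}-a^{-1}v(a)\cdot u(b)b^{-1}\big).
$$

The class $C_k$ carries the 2-form

$$
\tau_k(zW-Wz,\ zY-Yz)=\tfrac12\big(W\cdot\operatorname{Ad}_zY-Y\cdot\operatorname{Ad}_zW\big),
$$

where $z\in C_k$ and $W,Y\in\mathfrak g$. Expanding the product shows that this may be written as

$$
\tau_k(zW-Wz,\ \zeta)=\tfrac12\,(Wz+zW)\cdot\zeta,\qquad \zeta\in T_zC_k. \tag{2.1.1}
$$

On $M_{\mathbf C}$ put

$$
\omega_{\mathbf C}=-\sum_{i=1}^m\Omega_{r_{i-1},s_i}+\sum_{k=1}^n z_k^*\tau_k. \tag{2.1.2}
$$

In [10] the first term of (2.1.2) appears as the value $\omega_c$ of $\Omega$ on a 2-chain $c$ in the normalized bar complex of $F$ with $\partial c=[r]-\sum_k[z_k]$. The choice of $c$ is immaterial, since $H_2(F)=0$ and the product rule gives the cocycle identity $\Omega_{a,b}+\Omega_{ab,b'}=\Omega_{a,bb'}+\Omega_{b,b'}$. We have taken

$$
c=-\sum_{i=2}^m[r_{i-1}|s_i]+\sum_j\big([x_j|x_j^{-1}]+[y_j|y_j^{-1}]\big)
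$$

and used $\Omega_{e,a}=\Omega_{a,a^{-1}}=0$.

Consider the manifold of pairs $(\phi,\Lambda)\in M_{\mathbf C}\times\mathfrak g$ such that $r(\phi)=\exp\Lambda$ and $\exp$ is regular at $\Lambda$. Denote its two projections by $\eta$ and $\hat r$. The map $\eta$ is a local diffeomorphism, and it identifies the zero locus of $\hat r$ with $\operatorname{Hom}(\pi,G)_{\mathbf C}$. The *extended moduli space* of [10] is an invariant open neighborhood of this zero locus, with momentum mapping $\hat r$ and symplectic form

$$
\sigma_{\mathbf C}=\eta^*\omega_{\mathbf C}-\hat r^*\beta. \tag{2.1.3}
$$

Here $\beta$ is a 2-form on $\mathfrak g$ whose expression we shall not need.

The algebra $C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C})$ consists of the restrictions to the zero locus of invariant smooth functions on invariant open neighborhoods of it. To bracket two restrictions, one brackets the functions by means of $\sigma_{\mathbf C}$ and restricts the result. For compact $G$ this is the stratified symplectic Poisson algebra of Sjamaar and Lerman [18]. Our signs are $-\sigma_{\mathbf C}(X_f,\cdot)=df$ and $\{f,g\}=X_fg$. The opposite convention changes the sign of all brackets at once.

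The theorem rests on the following statement.

**Proposition 2.2.** *Let $f$ be an invariant smooth function on an invariant open subset $N$ of $M$. There is an invariant smooth vector field $X_f$ on $N$ such that $X_f(r)=0$ and such that, for every $\mathbf C$, the field $X_f$ is tangent to $M_{\mathbf C}$ and*

$$
-\omega_{\mathbf C}(X_f,\cdot)=df\quad\text{on } N\cap M_{\mathbf C}.
$$

We construct $X_f$ in (2.3) and verify its properties in (2.4).

**(2.3) The labels.** Since the metric is nondegenerate, we can write $df(v)=\sum_{s\in S}\nabla_sf\cdot v(s)$. Define smooth equivariant maps $L_s,R_s\colon N\to\mathfrak g$ by

$$
sL_s=R_ss=\nabla_sf .
$$

As $f$ is invariant, $df$ vanishes on the vector given by $v(s)=Ys-sY$ for every $Y\in\mathfrak g$. This means that

$$
\sum_{s\in S}(R_s-L_s)=0. \tag{2.3.1}
$$

Starting from $U_0=0$ and reading $r$ from left to right, we define *labels* $U_1,\dots,U_m$ and $W_1,\dots,W_n$. For the $j$-th commutator, with $p=4j-4$, put successively

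$$
\begin{aligned}
U_{p+3}&=U_p-R_{x_j}, & U_{p+2}&=U_{p+3}+L_{y_j},\\
U_{p+1}&=U_{p+2}+L_{x_j}, & U_{p+4}&=U_{p+1}-R_{y_j}.
\end{aligned}
$$

For the letter $z_k$, with $q=4\ell+k-1$, put

$$
W_k=U_q-R_{z_k},\qquad U_{q+1}=W_k+L_{z_k}.
$$

On the way to $U_m$, each $L_s$ is added once and each $R_s$ is subtracted once. Hence $U_m=0$ by (2.3.1).

Attach two pairs of labels to each generator $s$:

$$
(P_s,P_s')=(U_{i-1},U_i)\ \text{ where } s_i=s,\qquad
(Q_s,Q_s')=\begin{cases}(U_i,U_{i-1})&\text{if } s_i=s^{-1},\\ (W_k,W_k)&\text{if } s=z_k.\end{cases}
$$

The six equations defining the labels say exactly that

$$
P_s-Q_s=R_s,\qquad P_s'-Q_s'=L_s\qquad(s\in S). \tag{2.3.2}
$$

Define $X_f$ by

$$
X_f(s)=sP_s'-P_ss=sQ_s'-Q_ss\qquad(s\in S). \tag{2.3.3}
$$

The two expressions agree because their difference is $sL_s-R_ss=0$.

The following picture explains these formulas but is not needed for the proof. Cap off $\Sigma$ with discs. The generators form a graph with one vertex, whose faces are the polygon of $r$ and $n$ monogons. The labels sit in the corners of these faces, and the recursion walks once around the vertex. The two pairs attached to $s$ are the labels along the two sides of the edge $s$.

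**(2.4) Proof of Proposition 2.2.** Write $X=X_f$. The labels are smooth and equivariant, so $X$ is smooth and invariant. The vector $X(z_k)=z_kW_k-W_kz_k$ is tangent to the conjugacy class of $z_k$, so $X$ is tangent to every $M_{\mathbf C}$.

Use the first expression in (2.3.3) for the letters $s_i=s$, and the second for the letters $s_i=s^{-1}$. In both cases we obtain

$$
X(s_i)=s_iU_i-U_{i-1}s_i .
$$

The product rule now gives $X(r_i)=r_iU_i$ by induction. In particular, $X(r)=rU_m=0$.

Let $v$ be tangent to $M_{\mathbf C}$ and put $V_i=r_i^{-1}v(r_i)$, so that $v(s_i)=s_iV_i-V_{i-1}s_i$. Then

$$
\begin{aligned}
2\,\Omega_{r_{i-1},s_i}(X,v)
&=U_{i-1}s_i\cdot v(s_i)-V_{i-1}s_i\cdot X(s_i)\\
&=U_{i-1}s_i\cdot s_iV_i-V_{i-1}s_i\cdot s_iU_i\\
&=(U_{i-1}s_i+s_iU_i)\cdot v(s_i)+U_{i-1}\cdot V_{i-1}-U_i\cdot V_i .
\end{aligned}
$$

Summed over $i$, the last two terms telescope to zero, because $U_0=U_m=0$. Together with (2.1.1) and (2.1.2), this yields

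$$
-2\,\omega_{\mathbf C}(X,v)=\sum_{i=1}^m(U_{i-1}s_i+s_iU_i)\cdot v(s_i)-\sum_{k=1}^n(W_kz_k+z_kW_k)\cdot v(z_k).
$$

Each generator $s$ accounts for two terms on the right. The letter $s_i=s$ contributes $(P_ss+sP_s')\cdot v(s)$. If $s$ is some $x_j$ or $y_j$, the letter $s_i=s^{-1}$ contributes

$$
(Q_s's^{-1}+s^{-1}Q_s)\cdot\big(-s^{-1}v(s)s^{-1}\big)=-(Q_ss+sQ_s')\cdot v(s).
$$

If $s=z_k$, the second sum contributes this same expression. Therefore, by (2.3.2),

$$
-2\,\omega_{\mathbf C}(X,v)=\sum_{s\in S}(R_ss+sL_s)\cdot v(s)=2\,df(v).\qquad\square
$$

**(2.5) Proof of part (i) of the theorem.** Replacing the last coordinate $z_n$ by $r_{m-1}^{-1}$ defines a smooth equivariant retraction $\rho\colon M\to\operatorname{Hom}(\pi,G)$. Each $f\in C^\infty(\mathcal R(\pi,G))$ thus extends to the invariant function $\tilde f=f\circ\rho$ on $N=\rho^{-1}(\mathcal H)$. Set

$$
\{f,g\}=\big(X_{\tilde f}\,\tilde g\big)\big|_{\mathcal H}. \tag{2.5.1}
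$$

This function is smooth and invariant, so it belongs to $C^\infty(\mathcal R(\pi,G))$.

Suppose that $C_1,\dots,C_n\subseteq B$. The function $\eta^*\tilde f$ is smooth and invariant on an invariant neighborhood of the zero locus of $\hat r$. Hence the restriction of $f$ belongs to $C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C})$.

Lift $X_{\tilde f}$ through the local diffeomorphism $\eta$ to a vector field $\hat X$. We have $\exp\circ\,\hat r=r\circ\eta$, the exponential map is regular at the values of $\hat r$, and $X_{\tilde f}(r)=0$. Thus $d\hat r(\hat X)=0$, and the contraction of $\hat X$ with the term $\hat r^*\beta$ in (2.1.3) vanishes. By Proposition 2.2,

$$
-\sigma_{\mathbf C}(\hat X,\cdot)=d(\eta^*\tilde f).
$$

So $\hat X$ is the Hamiltonian vector field of $\eta^*\tilde f$, and $\{\eta^*\tilde f,\eta^*\tilde g\}=\eta^*(X_{\tilde f}\,\tilde g)$. On the zero locus, this says that restriction to $\operatorname{Rep}(\pi,G)_{\mathbf C}$ preserves brackets.

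The spaces $\operatorname{Rep}(\pi,G)_{\mathbf C}$ with $C_1,\dots,C_n\subseteq B$ cover $\mathcal R(\pi,G)$. The restriction maps therefore embed $C^\infty(\mathcal R(\pi,G))$ in a product of Poisson algebras, compatibly with products and brackets. Hence (2.5.1) is a Poisson bracket, and it is the only one with the required property.

Finally, let $G$ be compact. Then $M_{\mathbf C}$ is a compact submanifold of $M$, and $\eta$ maps a neighborhood of the zero locus diffeomorphically onto a neighborhood of the compact set $\operatorname{Hom}(\pi,G)_{\mathbf C}$ in $M_{\mathbf C}$. Every element of $C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C})$ is consequently the restriction of a smooth function on $M$. Averaging this function over $G$ and restricting it to $\mathcal H$ gives a preimage in $C^\infty(\mathcal R(\pi,G))$. $\square$

**Remark 2.6.** The statement of the theorem presupposes the Poisson algebras of [10], and we took the Jacobi identity from them. It can also be checked directly, without the nondegeneracy of $\sigma_{\mathbf C}$. The identities for forms used here are those of [19] and [10].

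Let $\theta$ and $\bar\theta$ be the left and right Maurer–Cartan forms, and let $\lambda=\frac1{12}[\theta,\theta]\cdot\theta$. With $\alpha=a^*\theta$ and $\gamma=b^*\bar\theta$ we have $\Omega_{a,b}=\frac12\alpha\cdot\gamma$ and $(ab)^*\theta=\operatorname{Ad}_b^{-1}(\alpha+\gamma)$. The Maurer–Cartan equations give

$$
d\Omega_{a,b}=-\tfrac14\big([\alpha,\alpha]\cdot\gamma+\alpha\cdot[\gamma,\gamma]\big)=a^*\lambda+b^*\lambda-(ab)^*\lambda .
$$

For fixed $z\in C_k$, the submersion $a\mapsto aza^{-1}$ from $G$ onto $C_k$ pulls $\tau_k$ back to $-\Omega_{az,a^{-1}}$. Since inversion changes the sign of $\lambda$, it follows that $d\tau_k=\lambda|_{C_k}$, and then from (2.1.2) that $d\omega_{\mathbf C}=r^*\lambda$.

Let $f,g,h$ be invariant smooth functions on $N$. The expression $X_fg=\omega_{\mathbf C}(X_f,X_g)$ is skew. Since $X_f(r)=0$, Cartan's formula shows that $X_f$ preserves $\omega_{\mathbf C}$, whence

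$$
-\omega_{\mathbf C}([X_f,X_g],\cdot)=d(X_fg).
$$

Evaluation on $X_h$ gives $[X_f,X_g]h=-X_hX_fg$, which is the Jacobi identity. As $X_f$ is tangent to $\mathcal H=N\cap r^{-1}(e)$, the restriction of $X_fg$ to $\mathcal H$ depends only on that of $g$ and, by skew symmetry, only on that of $f$. The identity therefore passes to (2.5.1).

**Remark 2.7.** Two comments concern noncompact groups. First, for $B=G$ the functions $\eta^*\tilde f$ are defined on the entire extended moduli space. If one prefers to define $C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C})$ by a fixed neighborhood of the zero locus, the theorem thus holds for the Poisson algebra obtained by restricting $C^\infty(\operatorname{Rep}(\pi,G))$ to $\mathcal R(\pi,G)$. For compact $G$ the choice of neighborhood makes no difference, by an invariant cutoff.

Second, surjectivity can fail for every algebra of continuous functions on $\mathcal R(\pi,G)$. Let $G=\mathbb Z\ltimes\mathbb R^2$, where the generator acts by $\operatorname{diag}(2,\frac12)$ and so preserves the form $(a,b)\cdot(a',b')=ab'+a'b$. Take $\ell=0$ and $n=3$, and write $t$ for the point $(t,0)$ of $\mathbb R^2\subset G$. Every exponential $B$ contains all these points. Let $C_1=C_2$ be the class of $1$, and let $C_3$ be the class of $-3$. Then $M_{\mathbf C}$ is discrete, so $C^\infty(\operatorname{Rep}(\pi,G)_{\mathbf C})$ separates the nonconjugate triples $(1,2,-3)$ and $(2,1,-3)$. Both orbits accumulate at the trivial representation, so no continuous function on $\mathcal R(\pi,G)$ separates them.

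## 3. The case of a compact connected group

Now let $G$ be compact and connected. Its commutator subgroup $K$ is compact, connected and semisimple, and $\mathfrak g=\mathfrak z\oplus\mathfrak k$, where $\mathfrak z$ is the center. Part (i) with $B=G$ already gives a dense ambient space. To obtain one from an exponential $B$, we remove a cut locus. The subgroup $K$ needs attention because, for $n=1$, all values of $z_1$ lie in it.

**Lemma 3.1.** *There is an exponential set $B$ such that $B$ is dense in $G$ and $B\cap K$ is dense in $K$.*

*Proof.* Choose an invariant inner product on $\mathfrak g$, unrelated to the given form. The summands $\mathfrak z$ and $\mathfrak k$ are orthogonal. The elements $Z\in\mathfrak z$ with $\exp Z\in K$ form a lattice, namely the kernel of the covering $\mathfrak z\to G/K$. Rescale the inner product on $\mathfrak z$ so that all nonzero elements of this lattice are longer than the diameter of $K$.

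The geodesics of $G$ issuing from $e$ are the one-parameter subgroups. Let $O$ be the set of $Y\in\mathfrak g$ for which $t\mapsto\exp tY$ is minimizing on $[0,1+\varepsilon]$ for some $\varepsilon>0$. By the basic theorem on the cut locus [14, Ch. VIII, §7], $O$ is an open star-shaped neighborhood of $0$, and $\exp$ maps it diffeomorphically onto an open set $B$. Conjugations are isometries fixing $e$, so $O$ is invariant.

Any $a\in G$ is the end point of a minimizing geodesic $\exp tY$, $0\le t\le1$, and $\exp tY\in B$ for $t<1$. Hence $B$ is dense. If $a\in K$, then $|Y|\le\operatorname{diam}K$, and the central component $Z$ of $Y$ satisfies $\exp Z\in K$ and $|Z|\le|Y|$. Thus $Z=0$ and the geodesic lies in $K$. Hence $B\cap K$ is dense in $K$. $\square$

**(3.2) Proof of part (ii) of the theorem.** Take $B$ from Lemma 3.1. It suffices to show that each of the finitely many open sets $z_k^{-1}(B)$ is dense in $\operatorname{Hom}(\pi,G)$. Their intersection $\mathcal H$ is then dense, and so is its image in $\operatorname{Rep}(\pi,G)$.

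If $n\ge2$, eliminating another boundary generator shows that $z_k$ belongs to a free basis of $\pi$. The map $z_k\colon\operatorname{Hom}(\pi,G)\to G$ is then a coordinate projection. It is open, so $z_k^{-1}(B)$ is dense.

If $n=1$, then $\ell\ge1$, and $z_1\colon G^{2\ell}\to K$ is the inverse of a product of commutators. This map is surjective by Gotô's theorem [9] that every element of a compact connected semisimple Lie group is a commutator. By Sard's theorem it has a regular point. Since it is real analytic and $G^{2\ell}$ is connected, its regular points form a dense open set, and on this set the map is open. The preimage of the dense subset $B\cap K$ of $K$ is therefore dense. $\square$

**Example 3.3.** Let $G=\mathrm{SU}(2)$ and $\ell=n=1$. Lemma 3.1 gives $B=G\setminus\{-\mathrm{Id}\}$, and part (i) with $B=G$ extends the bracket across the omitted space, where $C_1=\{-\mathrm{Id}\}$. Let $f$ be a class function of $x=x_1$, and put $y=y_1$. Then $L_x=R_x$, and all other gradients vanish. The only labels that can be nonzero are $U_2=U_3=-R_x$. By (2.3.3), the flow of $X_f$ fixes $x$ and $z_1$ and sends $y$ to $y\exp(-tR_x)$. This is Goldman's twist flow [8], given by the same formula for every conjugacy class $C_1$.

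## References

1. A. Alekseev, H. Bursztyn and E. Meinrenken, *Pure spinors on Lie groups*, Astérisque **327** (2009), 131–199.
2. A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken, *Quasi-Poisson manifolds*, Canad. J. Math. **54** (2002), 3–29.
3. A. Alekseev, A. Malkin and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.
4. I. Biswas and L. C. Jeffrey, *Poisson structure on character varieties*, arXiv:2003.13210.
5. H. Bursztyn and M. Crainic, *Dirac structures, momentum maps, and quasi-Poisson manifolds*, in: The Breadth of Symplectic and Poisson Geometry, Progr. Math. **232**, Birkhäuser, 2005, 1–40.
6. F. Camacho-Cadena, J. Farre and A. Wienhard, *Invariant multi-functions and Hamiltonian flows for surface group representations*, arXiv:2410.05154.
7. V. V. Fock and A. A. Rosly, *Poisson structure on moduli of flat connections on Riemann surfaces and $r$-matrix*, Amer. Math. Soc. Transl. Ser. 2 **191** (1999), 67–86.
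8. W. M. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. **85** (1986), 263–302.
9. M. Gotô, *A theorem on compact semi-simple groups*, J. Math. Soc. Japan **1** (1949), 270–272.
10. K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. **89** (1997), 377–412.
11. J. Huebschmann, *Symplectic and Poisson structures of certain moduli spaces*, Duke Math. J. **80** (1995), 737–756.
12. J. Huebschmann, *On the variation of the Poisson structures of certain moduli spaces*, arXiv:dg-ga/9710033; Math. Ann. **319** (2001), 267–310.
13. J. Huebschmann, *Quasi Poisson structures, weakly quasi Hamiltonian structures, and Poisson geometry of various moduli spaces*, arXiv:2207.06002.
14. S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. II, Interscience, 1969.
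15. D. Li-Bland and P. Ševera, *Symplectic and Poisson geometry of the moduli spaces of flat connections over quilted surfaces*, arXiv:1304.0737.
16. E. Meinrenken, *Introduction to moduli spaces and Dirac geometry*, arXiv:2506.04150.
17. C. Meusburger, *Dual generators of the fundamental group and the moduli space of flat connections*, arXiv:hep-th/0607169.
18. R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. **134** (1991), 375–422.
19. A. Weinstein, *The symplectic structure on moduli space*, in: The Floer Memorial Volume, Progr. Math. **133**, Birkhäuser, 1995, 627–635.
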